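\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,a4wide,amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Exp}{Exp}

\title{Smooth and discontinuous optimal transport maps\\ for Lorentzian costs}
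\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether optimal maps between smooth densities on a spacetime are smooth, when the cost is a concave function $u\circ\ell$ of the time separation. If $u$ is finite for all positive proper times, as is the case for the powers $\ell^q/q$ with $q<1$, the answer is negative: discontinuous optimal maps occur in every open subset of every globally hyperbolic spacetime. Regularity can be restored by imposing a minimal proper time $a>0$. On Minkowski and de Sitter spacetime, we determine all costs $u\circ\ell$ which satisfy the Ma--Trudinger--Wang condition, and we find one which satisfies it strictly and has a barrier at $\ell=a$. For this cost we prove a global regularity theorem. If two smooth positive densities with finite moments of order $n-1$ admit some coupling which stays away from the barrier, then their optimal coupling is unique and is induced by a smooth diffeomorphism. No assumption on dual solutions or on the optimal coupling is made.
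\end{abstract}

\tableofcontents

\section{Introduction}

Optimal maps for the quadratic cost between smooth positive densities on convex subsets of $\R^n$ are smooth, by the work of Caffarelli \cite{Caf}; see Cordero-Erausquin--Figalli \cite{CF} for unbounded domains. For general costs, regularity is governed by a fourth-order sign condition found by Ma--Trudinger--Wang \cite{MTW}, which we abbreviate as MTW. Its strong form gives interior smoothness \cite{MTW,TW,LTW}, its weak form gives H\"older continuity (Figalli--Kim--McCann \cite{FKM}), and Loeper \cite{Loe} showed that continuity fails without it. For the squared distance on compact Riemannian manifolds, see the recent preprint \cite{OAI}. Costs which satisfy the condition are scarce, and we refer to Lee--Li \cite{LL}, Khan--Zhang \cite{KZ} and Nguyen \cite{Ngu} for families of examples.

In Lorentzian signature, optimal transport was developed by Eckstein--Miller \cite{EM} and Suhr \cite{Suh}. It became a tool for the study of timelike Ricci curvature through the works of McCann \cite{McC}, Mondino--Suhr \cite{MS} and Cavalletti--Mondino \cite{CM}. The usual problem is to maximise $\int \ell^q/q\,d\pi$ among causal couplings, where $\ell$ is the time separation. General concave functions of $\ell$ were introduced by Ohanyan--S\'alamo Candal \cite{OS}.

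The regularity theory has remained far behind its positive definite counterpart. Dual solutions need not exist (Kell--Suhr \cite{KS}), and in \cite{McC,OS} the existence of semiconvex potentials is derived from a separation hypothesis on the optimal coupling. The finest results we know of are due to Metsch, who obtains local semiconvexity of potentials on open sets of full measure \cite{Met1,Met2} and $C^{1,1}_{loc}$ dual pairs at intermediate times of a displacement interpolation \cite{Met3,Met4}. Away from the light cone and the cut locus, one may also apply the partial regularity theorem of De Philippis--Figalli \cite{DF}. These results leave the basic question open: \emph{is the optimal map between smooth positive densities on a spacetime smooth, or at least continuous?} We are aware of neither a theorem nor a counterexample in this direction. We will see that the answer depends on the behaviour of the cost at small proper times, which leads us to the following class.

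\begin{Definition}[Profile]
A \emph{profile with gap} $a\geq0$ is a $C^2$ function $u:(a,\infty)\to\R$ with $u'>0$ and $u''<0$. We set $u(a):=\lim_{t\downarrow a}u(t)$ and $u:=-\infty$ on $[-\infty,a)$, and we write $b:=u\circ\ell$. A coupling $\pi$ of two probability measures is \emph{optimal} if it maximises $\int b\,d\pi$ among the couplings for which $b$ is integrable.
\end{Definition}

The powers $t^q/q$ with $0\neq q<1$, the logarithm, and all admissible functions of \cite{OS} are profiles with gap zero. For such profiles, regularity fails in a way which cannot be attributed to the supports or the tails of the measures.

\begin{Definition}[Irregular pair]\label{def:irregular}
A pair $x_*\ll y_*$ is \emph{irregular} for $u$ if the following holds for all neighbourhoods $X\ni x_*$, $Y\ni y_*$ and all $\mu_*,\nu_*\in\mathcal P(M)$. There are $\eps\in(0,1)$ and probability measures $\mu',\nu'$ with densities in $C_c^\infty(X)$ and $C_c^\infty(Y)$, respectively, such that no optimal coupling of
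\[
\mu:=\eps\mu_*+(1-\eps)\mu'\quad\text{and}\quad\nu:=\eps\nu_*+(1-\eps)\nu'
\]
is induced by a map which is continuous on $X$.
\end{Definition}

\begin{Theorem}[Irregularity without a gap]\label{thm:A}
Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n\geq2$, and let $u$ be a profile with gap zero. Then every nonempty open subset of $M$ contains a pair $x_*\ll y_*$ which is irregular for $u$. If $M$ is Minkowski spacetime and $u$ is $t^q/q$ with $0\neq q<1$ or the logarithm, then every chronological pair is irregular.
\end{Theorem}

A regularity theory thus requires a positive gap. We develop one on the two model spacetimes
\[
\MM=\R^{1,n-1}\quad\text{(Minkowski)},\qquad \MM=\{x\in\R^{1,n}:\la x,x\ra=-1\}\quad\text{(de Sitter)},
\]
where $n\geq2$. We put $\sn t:=t$ in the first case and $\sn t:=\sinh t$ in the second, and $\ct:=\sn'/\sn$. The Euclidean norm of the ambient space is denoted by $\|\cdot\|$. In Proposition \ref{prop:class} we characterise the profiles which satisfy the MTW condition on $\MM$ by three differential inequalities. For every $a>0$, these hold strictly for
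\begin{equation}\label{eq:ua}
u_a(t):=t-\frac1{2\ct a}\,\log\frac{\sn(t+a)}{\sn(t-a)},\qquad t>a.
\end{equation}
Note that $u_a(a)=-\infty$, and that $u_a(t)\to t$ as $a\to0$. Our main result is the following.

\begin{Theorem}[Global regularity with a gap]\label{thm:B}
Let $a>0$ and $b=u_a\circ\ell$ on $\MM$. Let $\mu=f\,\mathrm{vol}_g$ and $\nu=h\,\mathrm{vol}_g$ be probability measures such that $\log f$ and $\log h$ are locally bounded on $\MM$ and
\begin{equation}\label{eq:moment}
\int\|x\|^{n-1}\,d(\mu+\nu)(x)<\infty.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item There is a coupling $\pi_0$ of $\mu$ and $\nu$ with $b\in L^1(\pi_0)$ such that, for every compact $K\subseteq\MM$, there is $a_K>a$ with $\ell\geq a_K$ $\pi_0$-a.e.\ on $K\times\MM$.
\item There is a unique optimal coupling, and it is induced by a homeomorphism $T:\MM\to\MM$ with $\ell(x,T(x))>a$ for every $x\in\MM$.
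\end{enumerate}
In this case there are $\varphi,\psi\in C^1(\MM)$ with $\varphi(x)+\psi(y)\geq b(x,y)$, where equality holds if and only if $y=T(x)$. If $f$ and $h$ are smooth, then $\varphi$ and $\psi$ are smooth and $T$ is a smooth diffeomorphism.
\end{Theorem}

Condition (i) holds whenever some coupling is concentrated on $\{\ell\geq a'\}$ with $a'>a$. We thus obtain a statement in which the cost no longer appears.

\begin{Corollary}[Smooth chronological transport]
Let $\mu,\nu$ have smooth positive densities on $\MM$ and satisfy \eqref{eq:moment}. If they have a coupling concentrated on $\{\ell\geq a'\}$, then for every $a\in(0,a')$ there is a smooth diffeomorphism $T$ of $\MM$ with $T_\#\mu=\nu$ and $\ell(x,T(x))>a$ everywhere.
\end{Corollary}

Let us outline the proofs and indicate what they take from earlier work. Section \ref{sec:mtw} contains the computation of the MTW tensor. The corresponding computation for functions of the distance on Riemannian space forms is due to Lee--Li \cite{LL}. In Section \ref{sec:A} we prove Theorem \ref{thm:A}. The new observation is that, without a gap, the MTW condition fails in the radial direction along every timelike geodesic. We turn this into a discontinuous map by a variant of Loeper's two-point construction \cite{Loe}, cf.\ Villani \cite[Ch.\ 12]{Vil}.

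Theorem \ref{thm:B} is proved in Section \ref{sec:B}. The classical theory does not apply directly, because the supports are unbounded, the cost equals $-\infty$ on a large set, and the transport directions may approach the light cone. We first construct locally bounded potentials by the chain formula of Rockafellar and R\"uschendorf \cite{Rue}. For costs with infinite values this requires a connectivity property, see Bertrand--Pratelli--Puel \cite{BPP} and Artstein-Avidan--Sadovsky--Wyczesany \cite{ASW}, which we derive from (i). We then show that no contact point escapes to infinity, by a mass estimate in the spirit of Bouchitt\'e--Jimenez--Rajesh \cite{BJR}. With this compactness at hand, continuity follows from Loeper's argument \cite{Loe} and the Kim--McCann proof of his maximum principle \cite{KM}, both of which we carry out in our setting. The last step uses the interior regularity theorem of \cite{MTW}.

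\subsection{Notation \& conventions}

Spacetimes are smooth, connected and globally hyperbolic, of dimension $n\geq2$ and signature $(+,-,\dots,-)$. We write $\la\cdot,\cdot\ra$ for the metric, and $|v|:=\la v,v\ra^{1/2}$ for causal $v$. We set $\ell(x,y):=-\infty$ unless $x\leq y$. Recall that $\ell$ is upper semicontinuous and that $\max\{\ell,0\}$ is continuous. The Borel probability measures on $M$ are denoted by $\mathcal P(M)$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

We use the following standard facts on $\MM$. One has $x\ll y$ if and only if $y-x$ is future timelike in the ambient space, and then
\begin{equation}\label{eq:chord}
\la y-x,y-x\ra=\sigma(\ell(x,y)),
\end{equation}
where $\sigma(t)=t^2$ in Minkowski and $\sigma(t)=2\cosh t-2$ in de Sitter spacetime. In particular $\ell(x,y)\leq\|y-x\|$. For a unit timelike $w\in T_x\MM$, the point $\exp_x(tw)$ equals $x+tw$, respectively $x\cosh t+w\sinh t$. The map $\exp_x$ is a diffeomorphism from the future timelike cone onto $I^+(x)$. Reflection in the ambient time coordinate is an isometry which reverses the time orientation and preserves $\|\cdot\|$. Finally, $\Phi_t$ denotes the flow of the unit timelike vector field $e:=\partial_t$ of the standard splitting $dt^2-g_{\R^{n-1}}$, respectively $dt^2-\cosh^2t\,g_{S^{n-1}}$.

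\section{The Ma--Trudinger--Wang tensor of Lorentzian costs}\label{sec:mtw}

\subsection{Momenta and monotonicity}

Let $u$ be a profile with gap $a$. We call $(x,y)$ \emph{nonsingular} if $\ell(x,y)>a$ and both points lie in the interior of a maximising timelike geodesic. Such pairs form an open set, on which $\ell$ is smooth \cite[Thm.\ 3.6]{McC}. If $y=\exp_x(\ell(x,y)w)$ along the unique maximiser, then $d_x\ell=-\la w,\cdot\ra$. Hence
\begin{equation}\label{eq:momentum}
d_xb(x,y)=-\la p(x,y),\cdot\ra,\qquad p(x,y):=u'(\ell(x,y))\,w.
\end{equation}
We call $p(x,y)$ the \emph{momentum}. As in \cite{OS}, the map $p(x,\cdot)$ is a $C^1$-diffeomorphism onto its image, with inverse
\[
\Exp_x(p):=\exp_x\Big(t(|p|)\,\frac p{|p|}\Big),\qquad t(s):=(u')^{-1}(s).
\]
On this image we consider the bilinear form
\[
A_x(p):=\nabla_x^2b(x,y)\big|_{y=\Exp_x(p)}.
\]

\begin{Definition}[MTW conditions]
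Let $u\in C^4$. The \emph{weak MTW condition} holds at a nonsingular pair $(x,y)$ with momentum $p$ if
\[
\mathfrak S(\xi,\eta):=\frac{d^2}{d\theta^2}\Big|_{\theta=0}A_x(p+\theta\eta)(\xi,\xi)\geq0
\]
for all $\xi,\eta\in T_xM$ with $\la\xi,\eta\ra=0$. The \emph{strong MTW condition} holds if the inequality is strict whenever in addition $\xi,\eta\neq0$.
\end{Definition}

These are the usual conditions of \cite{MTW,Loe} for the cost $-b$. Indeed, replacing the covariant Hessian by a coordinate Hessian changes $A_x(p)$ by a term which is linear in $p$.

\begin{Lemma}[Cyclical monotonicity]\label{lem:mono}
Let $\pi$ be optimal, and let $(x_i,y_i)\in\supp\pi$ for $0\leq i\leq m$. Put $x_{m+1}:=x_0$. If $\ell(x_i,y_i)>a$ and $\ell(x_{i+1},y_i)>a$ for all $i$, then
\[
\sum_{i=0}^m b(x_{i+1},y_i)\leq\sum_{i=0}^m b(x_i,y_i).
\]
\end{Lemma}
\begin{proof}
We follow Gangbo--McCann \cite{GM}. The function $b$ is finite and continuous on the open set $\{\ell>a\}$. A violation of the inequality therefore persists, with a uniform margin, on small product neighbourhoods of the points $(x_i,y_i)$. Let $\pi_i$ be the normalised restrictions of $\pi$ to these neighbourhoods, with marginals $\mu_i$ and $\nu_i$, and put $\mu_{m+1}:=\mu_0$. For small $\delta>0$, the measure $\pi+\delta\sum_i(\mu_{i+1}\otimes\nu_i-\pi_i)$ is a coupling with a larger value, a contradiction.
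\end{proof}

\subsection{Classification on Minkowski and de Sitter spacetime}

On $\MM$, every pair with $\ell>a$ is nonsingular. Differentiating \eqref{eq:chord} twice gives $\nabla_x^2\ell=\ct(\ell)\,(g-d_x\ell\otimes d_x\ell)$. With $s=|p|$, we obtain
\begin{equation}\label{eq:A}
A_x(p)(\xi,\xi)=\alpha(s)\la\xi,\xi\ra-\beta(s)\la p,\xi\ra^2,
\end{equation}
where
\[
\alpha(s):=s\,\ct t(s),\qquad\beta(s):=\frac{\alpha(s)-u''(t(s))}{s^2}.
\]

\begin{Proposition}[Profiles satisfying the MTW condition]\label{prop:class}
Let $u\in C^4$ be a profile, and set
\[
P:=\frac{\alpha'}s,\qquad Q:=-\alpha'',\qquad R:=s\beta'-\frac{\alpha'}s,\qquad S:=\alpha''-s^2\beta''.
\]
The weak MTW condition holds at $(x,y)\in\MM^2$ if and only if
\begin{equation}\label{eq:class}
Q\geq0,\qquad R\geq0,\qquad P+S+2\sqrt{QR}\geq0
\end{equation}
at $s=u'(\ell(x,y))$. The strong condition holds if and only if all three inequalities are strict.
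\end{Proposition}
\begin{proof}
Choose an orthonormal frame in which $p=(s,0)$. Write $\xi=(\xi_0,\xi')$ and $\eta=(\eta_0,\eta')$, and use the Euclidean norm for $\xi',\eta'\in\R^{n-1}$. Orthogonality means $\xi_0\eta_0=\xi'\cdot\eta'$, and it makes $\la p+\theta\eta,\xi\ra=s\xi_0$ independent of $\theta$. For any $C^2$ function $k$,
\[
\frac{d^2}{d\theta^2}\Big|_{\theta=0}k(|p+\theta\eta|)=k''(s)\,\eta_0^2-\frac{k'(s)}s\,|\eta'|^2.
\]
Applying this to $\alpha$ and $\beta$ in \eqref{eq:A} yields
\begin{equation}\label{eq:S}
\mathfrak S(\xi,\eta)=P\,|\xi'|^2|\eta'|^2+Q\,|\xi'|^2\eta_0^2+R\,\xi_0^2|\eta'|^2+S\,\xi_0^2\eta_0^2.
\end{equation}
Moreover $P>0$, because $t(\cdot)$ and $\ct$ are both decreasing.

Let $v\in\R^{n-1}$ be a unit vector and $\lambda>0$. For the three orthogonal pairs
\[
\xi=(0,v),\ \eta=(1,0);\qquad\xi=(1,0),\ \eta=(0,v);\qquad\xi=(1,\lambda v),\ \eta=(1,v/\lambda),
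\]
the expression \eqref{eq:S} takes the values $Q$, $R$ and $P+S+\lambda^2Q+\lambda^{-2}R$. Minimising over $\lambda$ proves necessity in both cases.

Conversely, assume \eqref{eq:class}. Since $|\xi'||\eta'|\geq|\xi_0\eta_0|$, the inequality of arithmetic and geometric means gives
\[
\mathfrak S(\xi,\eta)\geq(P+2\sqrt{QR}+S)\,\xi_0^2\eta_0^2\geq0.
\]
If the inequalities in \eqref{eq:class} are strict, this bound is positive when $\xi_0\eta_0\neq0$. When $\xi_0\eta_0=0$ and $\xi,\eta\neq0$, one of the first three terms in \eqref{eq:S} is positive and the last one vanishes.
\end{proof}

\begin{Example}[Powers]\label{ex:power}
In Minkowski spacetime, let $u'(t)=t^{q-1}$ with $q<1$. Then $\alpha(s)=s^{1+1/(1-q)}$, so that $Q<0$. The weak MTW condition fails at every chronological pair.
\end{Example}

\begin{Proposition}[The profiles $u_a$]\label{prop:ua}
For $a>0$, the function $u_a$ in \eqref{eq:ua} is a smooth profile with gap $a$, and it has the following properties:
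\begin{enumerate}
\item $u_a(a)=-\infty$ and $u_a(t)\leq t$.
\item $u_a'$ maps $(a,\infty)$ onto $(1,\infty)$, and $u_a'(t)-1\geq\sn^2a/\sn^2t$.
\item The strong MTW condition holds at every pair in $\MM^2$ with $\ell>a$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Using $\sn(t+a)\sn(t-a)=\sn^2t-\sn^2a$, we compute
\[
s=u_a'(t)=\frac{\sn^2t}{\sn^2t-\sn^2a},\qquad\text{that is,}\qquad1-\frac1s=\frac{\sn^2a}{\sn^2t}.
\]
This shows that $u_a$ is a profile satisfying (ii), and (i) is clear from \eqref{eq:ua}. Differentiating the last identity in $t$ gives $u_a''=-2s(s-1)\ct t=-2(s-1)\alpha$.

Write $m:=\sn^{-2}a$. We have $\ct^2=\kappa+\sn^{-2}$, with $\kappa=0$ in Minkowski and $\kappa=1$ in de Sitter spacetime. Therefore
\[
\alpha^2=\kappa s^2+ms(s-1),\qquad\beta=\frac{(2s-1)\,\alpha}{s^2}.
\]
The first formula implies
\[
\Delta:=s\alpha'-\alpha=\frac{ms}{2\alpha}>0,\qquad\alpha''=-\frac{m^2}{4\alpha^3}.
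\]
Inserting these expressions, we find
\[
Q=\frac{m^2}{4\alpha^3},\qquad R=\frac{2(s-1)\Delta}{s^2},\qquad S=2(s-1)Q+2R+\frac{2\alpha}{s^2}.
\]
All three are positive for $s>1$, and so is $P$. Now (iii) follows from Proposition \ref{prop:class}.
\end{proof}

\section{Discontinuous optimal maps}\label{sec:A}

In this section $M$ is an arbitrary globally hyperbolic spacetime. The following form of Loeper's obstruction requires only $u\in C^2$ and allows for arbitrary background measures.

\begin{Proposition}[A criterion for irregularity]\label{prop:crit}
Let $(x_*,y_*)$ be nonsingular with momentum $p_*$, and write $A=A_{x_*}$. Suppose that every neighbourhood of $p_*$ contains points $p_0\neq p_1$ such that, with $p_\tau:=(1-\tau)p_0+\tau p_1$,
\begin{equation}\label{eq:fail}
A(p_\theta)(\xi,\xi)>(1-\theta)A(p_0)(\xi,\xi)+\theta A(p_1)(\xi,\xi)
\end{equation}
for some $\theta\in(0,1)$ and some $\xi$ with $\la\xi,p_1-p_0\ra=0$. Then $(x_*,y_*)$ is irregular.
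\end{Proposition}
\begin{proof}
Let $X,Y,\mu_*,\nu_*$ be given. After shrinking $X$ and $Y$, we may assume that they are open and that all pairs in $X\times Y$ are nonsingular. Fix a Euclidean norm on $T_{x_*}M$. Choose $p_0,p_1,\theta,\xi$ as in \eqref{eq:fail}, with $p_0,p_1$ so close to $p_*$ that the closed ball with centre $p_0$ through $p_1$ lies in $p(x_*,Y)$. Put $y_\tau:=\Exp_{x_*}(p_\tau)$. Let $\Sigma\subseteq Y$ be the image under $\Exp_{x_*}$ of the sphere with centre $p_0$ through $p_\theta$. This compact set separates $y_0$ from $y_1$ in $M$, and it meets the arc $\{y_\tau:0\leq\tau\leq1\}$ only at $y_\theta$.

Set $m_\tau(x):=b(x,y_\tau)-b(x_*,y_\tau)$ and $D:=m_1-m_0$. Then $D(x_*)=0$, and $dD=-\la p_1-p_0,\cdot\ra\neq0$ at $x_*$. Choose a coordinate ball $W\Subset X$ around $x_*$ on which $dD\neq0$. Let $\mu'$ be a probability measure whose density is smooth and is positive exactly on $W$. Define
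\[
\nu_\infty:=\mu'(D<0)\,\delta_{y_0}+\mu'(D>0)\,\delta_{y_1},
\]
and choose probability measures $\nu_k'$ with densities in $C_c^\infty(Y)$ which converge narrowly to $\nu_\infty$. Suppose, for contradiction, that for each $k\geq2$ the measures
\[
\tfrac1k\mu_*+(1-\tfrac1k)\mu'\quad\text{and}\quad\tfrac1k\nu_*+(1-\tfrac1k)\nu_k'
\]
have an optimal coupling $\pi_k$ induced by a map $T_k$ which is continuous on $X$. Then $\supp\pi_k\cap(W\times M)$ is the graph of $T_k|_W$. Along a subsequence, $\pi_k$ converges narrowly to a coupling $\pi$ of $\mu'$ and $\nu_\infty$. Every point of $\supp\pi$ is a limit of points of $\supp\pi_k$.

We first identify $\supp\pi$. If $(x,y_0)$ and $(x',y_1)$ belong to it, then Lemma \ref{lem:mono} gives $D(x)\leq D(x')$ in the limit. Hence there is $d\in\R$ such that $D\leq d$ at the points coupled to $y_0$, and $D\geq d$ at the points coupled to $y_1$. The level sets of $D$ are $\mu'$-negligible, so $\mu'(D<d)=\mu'(D<0)$, which forces $d=0$. Consequently, for $x\in W$,
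\begin{equation}\label{eq:limitsupp}
(x,y_0)\in\supp\pi\ \text{ if }D(x)\leq0,\qquad(x,y_1)\in\supp\pi\ \text{ if }D(x)\geq0.
\end{equation}

In particular, for $i=0,1$ there are $x_k^i\to x_*$ with $T_k(x_k^i)\to y_i$. By continuity of $T_k$, for large $k$ the coordinate segment from $x_k^0$ to $x_k^1$ contains a point $x_k$ with $T_k(x_k)\in\Sigma$. Along a further subsequence, $(x_k,T_k(x_k))\to(x_*,z)$ with $z\in\Sigma$. Applying Lemma \ref{lem:mono} to these points and to approximations of the points in \eqref{eq:limitsupp}, we obtain
\begin{equation}\label{eq:support}
b(x,z)-b(x_*,z)\leq\max\{m_0(x),m_1(x)\}\qquad\text{for all }x\in W.
\end{equation}
To first order at $x_*$, this says that $p(x_*,z)$ lies on the segment $[p_0,p_1]$. Since $z\in\Sigma$, we conclude that $z=y_\theta$.

By \eqref{eq:support}, the function $G:=(1-\theta)m_0+\theta m_1-m_\theta$ is nonnegative on the $C^2$ hypersurface $\{D=0\}\cap W$. It vanishes at $x_*$ together with its differential, and $\xi$ is tangent to this hypersurface. Thus $\nabla^2G(\xi,\xi)\geq0$ at $x_*$, which contradicts \eqref{eq:fail}.
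\end{proof}

\begin{Corollary}[Necessity of the MTW condition]\label{cor:nec}
If $u\in C^4$ and the weak MTW condition fails at a nonsingular pair, then this pair is irregular.
\end{Corollary}
\begin{proof}
If $\mathfrak S(\xi,\eta)<0$, take $p_0=p_*-\delta\eta$, $p_1=p_*+\delta\eta$ and $\theta=1/2$ with $\delta>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $x_*$ in the given open set, a unit future timelike vector $w\in T_{x_*}M$, and $\xi\perp w$ with $\la\xi,\xi\ra=-1$. Let $\gamma(t):=\exp_{x_*}(tw)$. Choose $t_1>0$ so small that, for $0<t<t_1$, the point $\gamma(t)$ lies in the given set and $(x_*,\gamma(t))$ is nonsingular with time separation $t$. Put
\[
\chi(t):=-\nabla_x^2\ell(x_*,\gamma(t))(\xi,\xi).
\]
On chronological pairs near $(x_*,x_*)$, the function $\ell^2/2$ agrees with Synge's world function. The latter is smooth, and its Hessian in $x$ equals $g$ on the diagonal. Since $d_x\ell(\xi)=0$, it follows that $t\chi(t)\to1$ as $t\downarrow0$.

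Consider the continuous function
\[
k(s):=-A_{x_*}(sw)(\xi,\xi)=s\,\chi(t(s))
\]
on the interval $I:=u'((0,t_1))$, whose infimum is positive. If $k$ were concave, it would be bounded above by an affine function, and $k(s)/s$ would be bounded above on $I$. But $t(s)\to0$ as $s\uparrow\sup I$, because the gap is zero, and so $k(s)/s\to\infty$. Hence $k$ is not concave.

Concavity is a local property, so there is $s_*\in I$ such that $k$ is not concave on any interval around $s_*$. This is the hypothesis of Proposition \ref{prop:crit} for $y_*=\gamma(t(s_*))$, with $p_0$ and $p_1$ multiples of $w$. The last assertion of the theorem follows from Example \ref{ex:power} and Corollary \ref{cor:nec}.
\end{proof}

\begin{Remark}[On the background measures]
Two choices of $\mu_*,\nu_*$ are of particular interest. In both, optimal couplings of $\mu$ and $\nu$ exist by upper semicontinuity.
\begin{enumerate}
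\item Let $\mu_*,\nu_*$ be the normalised volume measures of small coordinate balls around $x_*$ and $y_*$. Then $\mu,\nu$ have smooth positive densities on two closed balls, all of whose pairs are nonsingular. For smooth $u$, small balls are also uniformly $c$-convex with respect to each other in the sense of \cite{MTW}.
\item On $\MM$, let $\mu_*$ have a smooth positive density and finite moments of all orders, and let $\nu_*:=(\Phi_1)_\#\mu_*$. Then $\mu,\nu$ have smooth positive densities, satisfy \eqref{eq:moment}, and have a coupling on which $\ell$ is bounded away from zero. Thus Theorem \ref{thm:B} applies to the very same measures for all small $a>0$.
\end{enumerate}
\end{Remark}

\section{Smooth optimal maps}\label{sec:B}

We now prove Theorem \ref{thm:B}. The implication (ii)$\Rightarrow$(i) follows by taking for $\pi_0$ the optimal coupling. Throughout this section we therefore assume (i), and we write $u=u_a$.

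Since $u(a)=-\infty$, the function $b:\MM^2\to[-\infty,\infty)$ is continuous, and it is smooth on the set $\{\ell>a\}$ where it is finite. By Proposition \ref{prop:ua}(ii), $\Exp_x$ is a diffeomorphism from
\[
\mathcal C_x:=\{p\in T_x\MM:\ p\text{ future timelike},\ |p|>1\}
\]
onto $\{y:\ell(x,y)>a\}$. The set $\mathcal C_x$ is convex by the reverse triangle inequality.

We have $b(x,y)\leq\|x\|+\|y\|$ and $b\in L^1(\pi_0)$. Hence an optimal coupling exists, by \eqref{eq:moment}, upper semicontinuity and the compactness of the set of couplings. We fix any optimal coupling $\pi$ and set
\[
\Gamma:=\supp\pi\cap\{\ell>a\}.
\]
Then $\pi(\Gamma)=1$, so both projections of $\Gamma$ are dense in $\MM$.

\subsection{Locally bounded potentials}

A \emph{chain} from $(x_0,y_0)\in\Gamma$ to $x\in\MM$ consists of points $(x_0,y_0),\dots,(x_m,y_m)\in\Gamma$ such that $\ell(x_{i+1},y_i)>a$ for $0\leq i\leq m$, where $x_{m+1}:=x$. Its \emph{value} is
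\[
\sum_{i=0}^m\big(b(x_{i+1},y_i)-b(x_i,y_i)\big).
\]

\begin{Lemma}[Connectivity]\label{lem:chain}
There is a chain from every point of $\Gamma$ to every point of $\MM$.
\end{Lemma}
\begin{proof}
Write $J(y):=\{x:\ell(x,y)>a\}$. Let $U$ be the set of endpoints of chains from a given point of $\Gamma$. It is a nonempty union of sets $J(y)$, so it is open and contains the causal past of each of its points. The set $U^*:=\{y:J(y)\subseteq U\}$ is closed.

If $(x,y)\in\Gamma$ and $x\in U$, then $y\in U^*$, by prolonging a chain. Hence $\mu(U)\leq\nu(U^*)$. On the other hand, $x\in J(y)$ holds $\pi_0$-a.e., so $y\in U^*$ implies $x\in U$ for $\pi_0$-a.e.\ $(x,y)$. Therefore
\begin{equation}\label{eq:saturated}
\pi_0\big(U\times(\MM\setminus U^*)\big)=\mu(U)-\nu(U^*)\leq0.
\end{equation}

Suppose that $U\neq\MM$, and pick $z\in\partial U$. Then $I^-(z)\subseteq U$ and $I^+(z)\cap U=\emptyset$. Let $\Sigma$ be a closed disc around $z$ in its time slice, so small that $\Phi_{-1}(\Sigma)\subseteq U$ and $\Phi_1(\Sigma)\cap U=\emptyset$. Put $K:=\Phi_{[-2,1]}(\Sigma)$. Every flow line through $\Sigma$ leaves $U$ at a time in $[-1,1]$ and does not return. Since $f$ is bounded below on $K$, Fubini's theorem shows that the layers
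\[
L_\eps:=\{x\in K\cap U:\Phi_\eps(x)\notin U\},\qquad0<\eps<1,
\]
satisfy $\mu(L_\eps)\geq c\eps$.

For $\pi_0$-a.e.\ $(x,y)$ with $x\in L_\eps$, we have $\ell(x,y)\geq a_K$, whereas $\ell(\Phi_\eps(x),y)\leq a$ by \eqref{eq:saturated}. Thus some $x'$ on the flow line between $x$ and $\Phi_\eps(x)$ satisfies $\ell(x',y)=a$. By \eqref{eq:chord},
\[
0<\sigma(a_K)-\sigma(a)\leq\la y-x,y-x\ra-\la y-x',y-x'\ra\leq C\eps\,(1+\|y\|).
\]
It follows that $\nu(\|y\|\geq c/\eps)\geq\mu(L_\eps)\geq c\eps$ for all small $\eps$. This is impossible, because $\nu$ has a finite first moment.
\end{proof}

\begin{Proposition}[Existence of potentials]\label{prop:pot}
There are locally bounded, lower semicontinuous functions $\varphi,\psi:\MM\to\R$ with
\begin{equation}\label{eq:conj}
\varphi(x)=\sup_y\big(b(x,y)-\psi(y)\big),\qquad\psi(y)=\sup_x\big(b(x,y)-\varphi(x)\big),
\end{equation}
such that $\Gamma$ is contained in the \emph{contact set}
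\[
Z:=\{(x,y):\varphi(x)+\psi(y)=b(x,y)\}\subseteq\{\ell>a\}.
\]
\end{Proposition}
\begin{proof}
Fix $(x_0,y_0)\in\Gamma$, and let $\varphi(x)$ be the supremum of the values of all chains from $(x_0,y_0)$ to $x$. By Lemma \ref{lem:chain}, $\varphi>-\infty$. By the reverse triangle inequality, $\varphi(x')\geq\varphi(x)$ whenever $x'\leq x$.

Let $(x,y)\in\Gamma$, and fix a chain from $(x,y)$ to $x_0$. Appending it to any chain from $(x_0,y_0)$ to $x$ produces a cycle, whose value is nonpositive by Lemma \ref{lem:mono}. Hence $\varphi(x)<\infty$, so $\varphi$ is finite on a dense set. Every point of $\MM$ lies in a chronological diamond whose tips belong to this set. By monotonicity, $\varphi$ is finite and locally bounded.

Define $\psi$ by the second formula in \eqref{eq:conj}. For $(x,y)\in\Gamma$, prolonging chains gives
\[
\varphi(x')\geq\varphi(x)+b(x',y)-b(x,y)\qquad\text{for all }x'\in\MM.
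\]
This means that $\psi(y)=b(x,y)-\varphi(x)$, so $\Gamma\subseteq Z$. The function $\psi$ is nondecreasing with respect to $\leq$ and is finite on a dense set. As before, it is finite and locally bounded.

In the first formula of \eqref{eq:conj}, the inequality ``$\geq$'' follows from the definition of $\psi$. For the converse, the value of a chain to $x$ with last pair $(x_m,y_m)$ is at most
\[
\varphi(x_m)+b(x,y_m)-b(x_m,y_m)=b(x,y_m)-\psi(y_m).
\]
Finally, \eqref{eq:conj} represents both functions as suprema of continuous functions, so they are lower semicontinuous.
\end{proof}

From now on we use only Proposition \ref{prop:pot}, the equality $\pi(Z)=1$, and the assumptions on the densities and moments. These are symmetric under time reflection. Every statement below therefore has a counterpart in which $(x,\varphi,\mu)$ and $(y,\psi,\nu)$ are exchanged.

\subsection{Contact points do not escape to infinity}

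\begin{Proposition}[Compactness of almost contact points]\label{prop:proper}
Let $x_j\to x$ and $\eps_j\to0$, and let $y_j\in\MM$ satisfy
\[
b(x_j,y_j)-\psi(y_j)\geq\varphi(x_j)-\eps_j.
\]
Then a subsequence of $(y_j)$ converges to a point $y$ with $(x,y)\in Z$.
\end{Proposition}
\begin{proof}
Write $L_j:=\ell(x_j,y_j)>a$ and $y_j=\exp_{x_j}(L_jw_j)$, with $w_j$ unit future timelike. By \eqref{eq:conj}, for every $x'\in\MM$,
\begin{equation}\label{eq:almost}
\varphi(x')\geq\varphi(x_j)+b(x',y_j)-b(x_j,y_j)-\eps_j.
\end{equation}

\emph{Step 1: the directions stay away from the light cone.} Let $x_j^-:=\exp_{x_j}(-e)$ and $L_j^-:=\ell(x_j^-,y_j)>L_j$. We apply \eqref{eq:almost} with $x'=x_j^-$. Since $u'>1$ and $\varphi$ is locally bounded,
\[
L_j^--L_j\leq u(L_j^-)-u(L_j)\leq C.
\]
In Minkowski and de Sitter spacetime, respectively, we have
\begin{align*}
(L_j^-)^2&=L_j^2+2L_j\la e,w_j\ra+1,\\
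\cosh L_j^-&=\cosh1\,\cosh L_j+\sinh1\,\sinh L_j\,\la e,w_j\ra.
\end{align*}
As $L_j>a$, it follows in both cases that $\la e,w_j\ra$ is bounded. Along a subsequence, $w_j$ converges to a unit future timelike vector $w\in T_x\MM$.

If $(L_j)$ has a bounded subsequence, then $y_j\to y$ along a further subsequence. Lower semicontinuity of $\varphi$ and $\psi$ and continuity of $b$ give $\varphi(x)+\psi(y)\leq b(x,y)$, so $(x,y)\in Z$. It remains to exclude that $L_j\to\infty$.

\emph{Step 2: a Busemann function supports the potential.} Suppose that $L_j\to\infty$, and let $\gamma(t):=\exp_x(tw)$. The formulas for $\exp$ and \eqref{eq:chord} show that $L_j-\ell(x',y_j)\to B(x')$ for $x'$ in a neighbourhood of $\gamma([1,2])$, where
\[
B(x')=\la w,x'-x\ra,\qquad\text{respectively}\qquad B(x')=-\log\big(-\la x',x+w\ra\big).
\]
Since $u'(t)\to1$ as $t\to\infty$ and $\varphi$ is lower semicontinuous, \eqref{eq:almost} yields
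\begin{equation}\label{eq:buse}
\varphi(x')\geq\varphi(x)-B(x')
\end{equation}
in this neighbourhood. The functions $B$ and $\ell(x,\cdot)$ are smooth near $\gamma([1,2])$. At $\gamma(t)$, both have the value $t$ and the differential $\la\dot\gamma(t),\cdot\ra$. Let $N_r\subseteq\MM$ be the $r$-neighbourhood of $\gamma([1,2])$ with respect to $\|\cdot\|$. For small $r$ and $x'\in N_r$, the number $d:=\ell(x,x')$ thus satisfies
\begin{equation}\label{eq:excess}
\tfrac12\leq d\leq3,\qquad B(x')-d\leq Cr^2.
\end{equation}

\emph{Step 3: a whole tube is transported far away.} Let $(x',y')\in Z$ with $x'\in N_r$, and put $L:=\ell(x',y')$. By \eqref{eq:conj} and the reverse triangle inequality,
\[
\varphi(x)\geq b(x,y')-\psi(y')\geq\varphi(x')+u(L+d)-u(L).
\]
We combine this with \eqref{eq:buse}, the concavity of $u$ and Proposition \ref{prop:ua}(ii) to get
\[
B(x')\geq u(L+d)-u(L)\geq d\,u'(L+d)\geq d+\frac{d\,\sn^2a}{\sn^2(L+d)}.
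\]
Now \eqref{eq:excess} gives $\sn(L+3)\geq c/r$. On the other hand, $\sn(L+3)\leq C(1+\|y'\|)$. Indeed, $L\leq\|y'-x'\|$ in Minkowski spacetime, and $\cosh L=-\la x',y'\ra\leq\|x'\|\|y'\|$ in de Sitter spacetime. Hence $\|y'\|\geq c/r$ when $r$ is small. Since $\pi(Z)=1$ and $f$ is locally bounded below,
\[
c\,r^{n-1}\leq\mu(N_r)\leq\nu(\|y\|\geq c/r)
\]
for all small $r$. By \eqref{eq:moment}, the right hand side is $o(r^{n-1})$ as $r\to0$, a contradiction.
\end{proof}

For $E\subseteq\MM$, we write $Z(E):=\{y:(x,y)\in Z\text{ for some }x\in E\}$, and we define $Z^{-1}(E)$ symmetrically.

\begin{Corollary}[Properties of the contact set]\label{cor:contact}
The following hold, together with their time-reflected counterparts:
\begin{enumerate}
\item For every $x$, the set $Z(x)$ is nonempty. For every compact $E$, the set $Z\cap(E\times\MM)$ is compact.
\item The function $\varphi$ is locally Lipschitz. If it is differentiable at $x$, then $Z(x)$ consists of the single point $\Exp_x(-\nabla\varphi(x))$.
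\item For every compact $E$, we have $\nu(Z(E))=\mu(E)$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Claim (i) follows from Proposition \ref{prop:proper}. By (i) and the openness of $\{\ell>a\}$, every point has a compact neighbourhood $W$ with $W\times Z(W)\subseteq\{\ell>a\}$. On $W$, the function $\varphi$ is the maximum of the uniformly Lipschitz functions $b(\cdot,y)-\psi(y)$, $y\in Z(W)$. If $y\in Z(x)$, then $\varphi-b(\cdot,y)$ has a minimum at $x$, and (ii) follows from \eqref{eq:momentum}.

By Rademacher's theorem and the counterpart of (ii), the set $Z^{-1}(y)$ is a single point for $\nu$-a.e.\ $y$. For $\pi$-a.e.\ $(x,y)$, we therefore have $y\in Z(E)$ if and only if $x\in E$. This proves (iii).
\end{proof}

\subsection{Continuity of the optimal map}

We first check that Loeper's maximum principle holds globally. The barrier at $\ell=a$ ensures that only pairs at which $b$ is smooth enter the argument of \cite{KM}.

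\begin{Lemma}[Maximum principle]\label{lem:max}
Let $\bar x\in\MM$, and let $p_0\neq p_1$ belong to $\mathcal C_{\bar x}$. For $\theta\in[0,1]$, put
\[
p_\theta:=(1-\theta)p_0+\theta p_1,\qquad y_\theta:=\Exp_{\bar x}(p_\theta),\qquad m_\theta(x):=b(x,y_\theta)-b(\bar x,y_\theta).
\]
\begin{enumerate}
\item If $x\neq\bar x$, $\theta\in(0,1)$ and $m_\theta(x)>-\infty$, then $m_\theta(x)<\max\{m_0(x),m_1(x)\}$.
\item There is $\delta>0$ such that, for all $\theta\in[\frac13,\frac23]$ and all $x$ with $\|x-\bar x\|\leq\delta$,
\[
\max\{m_0(x),m_1(x)\}\geq m_\theta(x)+\delta\|x-\bar x\|^2.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The function $F(\theta):=m_\theta(x)$ is continuous with values in $[-\infty,\infty)$, and it is smooth where it is finite. If the claim fails, then $F$ attains a finite maximum at some $\theta\in(0,1)$, where $F'=0$ and $F''\leq0$. Let $y:=y_\theta$, and let $\dot y\neq0$ and $\ddot y$ be the velocity and the covariant acceleration of the curve $(y_\theta)$ at this parameter.

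By time reflection, the map $z\mapsto\hat p(z):=\nabla_yb(z,y)$ is a diffeomorphism from $\{z:\ell(z,y)>a\}$ onto $\mathcal C_y$. Moreover $\nabla_y^2b(z,y)=A_y(\hat p(z))$, with $A_y$ given by \eqref{eq:A}. Define
\[
G(\hat p):=A_y(\hat p)(\dot y,\dot y)+\la\hat p,\ddot y\ra,\qquad\text{so that}\qquad G(\hat p(z))=\partial_\theta^2b(z,y_\theta).
\]
The differential in $z$ of the last expression at $\bar x$ equals $-\partial_\theta^2\la p_\theta,\cdot\ra=0$. Hence $\hat p(\bar x)$ is a critical point of $G$.

The vector $\eta:=\hat p(x)-\hat p(\bar x)$ is nonzero and satisfies $\la\eta,\dot y\ra=F'(\theta)=0$. By Proposition \ref{prop:ua}(iii), $G$ is strictly convex on the segment from $\hat p(\bar x)$ to $\hat p(x)$, which lies in $\mathcal C_y$. Consequently
\[
F''(\theta)=G(\hat p(x))-G(\hat p(\bar x))>0,
\]
a contradiction.

(ii) Write $x=\exp_{\bar x}\zeta$ with $\zeta$ small, so that $\|\zeta\|$ is comparable to $\|x-\bar x\|$. Uniformly in $\theta\in[0,1]$,
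\[
m_\theta(x)=-\la p_\theta,\zeta\ra+\tfrac12A_{\bar x}(p_\theta)(\zeta,\zeta)+O(\|\zeta\|^3).
\]
For $\theta\in[\frac13,\frac23]$, consider the quadratic form
\[
H_\theta:=(1-\theta)A_{\bar x}(p_0)+\theta A_{\bar x}(p_1)-A_{\bar x}(p_\theta).
\]
By Proposition \ref{prop:ua}(iii), it is positive definite on $(p_1-p_0)^\perp$. By compactness, there is $\lambda>0$ such that $H_\theta(\zeta,\zeta)\geq\lambda\|\zeta\|^2$ whenever $|\la p_1-p_0,\zeta\ra|\leq\lambda\|\zeta\|$. For such $\zeta$,
\[
\max\{m_0,m_1\}-m_\theta\geq(1-\theta)m_0+\theta m_1-m_\theta\geq\tfrac\lambda2\|\zeta\|^2-C\|\zeta\|^3.
\]
For all other $\zeta$, the linear terms give $\max\{m_0,m_1\}-m_\theta\geq\frac\lambda3\|\zeta\|-C\|\zeta\|^2$. The claim follows.
\end{proof}

\begin{Proposition}[The contact set is the graph of a homeomorphism]\label{prop:homeo}
The set $Z$ is the graph of a homeomorphism $T$ of $\MM$, and $\varphi,\psi\in C^1(\MM)$.
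\end{Proposition}
\begin{proof}
Suppose that $Z(\bar x)$ contains two points $y_0\neq y_1$. Let $p_0,p_1$ be their momenta, and use the notation of Lemma \ref{lem:max}. Since $y_0$ and $y_1$ are contact points,
\begin{equation}\label{eq:twomountains}
\varphi(x)-\varphi(\bar x)\geq\max\{m_0(x),m_1(x)\}\qquad\text{for all }x\in\MM.
\end{equation}
By Lemma \ref{lem:max}(i), for $\theta\in(0,1)$ the function $b(\cdot,y_\theta)-\varphi$ attains its maximum at $\bar x$ and nowhere else. In other words, $Z^{-1}(y_\theta)=\{\bar x\}$.

Let $N_\eps\subseteq\MM$ be the $\eps$-neighbourhood of the embedded arc $\{y_\theta:\frac13\leq\theta\leq\frac23\}$. By the counterpart of Corollary \ref{cor:contact}(i), the sets $Z^{-1}(N_\eps)$ shrink to $\bar x$ as $\eps\to0$. Let $\eps$ be small and $y\in N_\eps$. Choose $\theta\in[\frac13,\frac23]$ with $\|y-y_\theta\|\leq\eps$, and a point $x\in Z^{-1}(y)$. Since $b$ is smooth near the product of $\{\bar x\}$ with the arc,
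\[
\varphi(x)-\varphi(\bar x)\leq b(x,y)-b(\bar x,y)\leq m_\theta(x)+C\eps\|x-\bar x\|.
\]
Comparing this with \eqref{eq:twomountains} and Lemma \ref{lem:max}(ii), we find $\|x-\bar x\|\leq C\eps$. Thus $N_\eps\subseteq Z(E_\eps)$, where $E_\eps:=\{x\in\MM:\|x-\bar x\|\leq C\eps\}$. Corollary \ref{cor:contact}(iii) and the local bounds on the densities now give
\[
c\,\eps^{n-1}\leq\nu(N_\eps)\leq\mu(E_\eps)\leq C\eps^n,
\]
which is false for small $\eps$.

Hence $Z(x)=\{T(x)\}$ for every $x$, and $T$ is continuous by Corollary \ref{cor:contact}(i). The time-reflected argument shows that $T$ has a continuous inverse. By Corollary \ref{cor:contact}(ii), the gradient of the locally Lipschitz function $\varphi$ agrees almost everywhere with the continuous vector field $-p(x,T(x))$. So $\varphi\in C^1(\MM)$, and likewise $\psi\in C^1(\MM)$.
\end{proof}

\subsection{Higher regularity}

We use the following special case of the interior regularity theorem of Ma--Trudinger--Wang, stated for the maximisation problem. See also Liu--Trudinger--Wang \cite{LTW}.

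\begin{Theorem}[Interior regularity, {\cite[Thm.\ 2.1]{MTW}, \cite{TW}}]\label{thm:MTW}
Let $U,U^*\subseteq\R^n$ be open balls, and let $b$ be smooth near $\overline U\times\overline{U^*}$. Assume that $y\mapsto d_xb(x,y)$ and $x\mapsto d_yb(x,y)$ are diffeomorphisms onto their images, and that the strong MTW condition holds on $\overline U\times\overline{U^*}$. Let $\Omega\subseteq\Omega'\Subset U$ and $\Omega^*\Subset U^*$ be domains such that $d_xb(x,\Omega^*)$ is convex for all $x\in U$ and $d_yb(\Omega',y)$ is convex for all $y\in U^*$. Consider densities in $C^2(\Omega)$ and $C^2(\Omega^*)$ which have equal mass and are bounded away from zero and infinity. Then the Kantorovich potential of their transport problem belongs to $C^3(\Omega)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:homeo}, the optimal coupling $\pi$ is concentrated on the graph of a homeomorphism $T$ with $\ell(x,T(x))>a$, and the functions $\varphi,\psi\in C^1(\MM)$ have the stated properties. Recall that $\pi$ was an arbitrary optimal coupling. The average of two optimal couplings is again optimal, so it is concentrated on a graph, and therefore the two coincide. This proves (ii).

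Assume now that $f$ and $h$ are smooth. Fix $\bar x\in\MM$, and choose coordinate balls $U\ni\bar x$ and $U^*\ni T(\bar x)$ with $\overline U\times\overline{U^*}\subseteq\{\ell>a\}$. On this set, $b$ satisfies the hypotheses of Theorem \ref{thm:MTW}, by Proposition \ref{prop:ua}. A diffeomorphism maps sufficiently small balls to convex sets, and the admissible radius depends only on bounds for its first two derivatives and for the inverse of its differential. We may thus choose first a ball $\Omega'$ around $\bar x$ and then a ball $\Omega^*$ around $T(\bar x)$ which have the required convexity properties, such that the domain $\Omega:=T^{-1}(\Omega^*)$ lies in $\Omega'$.

The map $T$ pushes $\mu|_\Omega$ forward to $\nu|_{\Omega^*}$. The bounded functions $\varphi|_\Omega$ and $\psi|_{\Omega^*}$ satisfy $\varphi(x)+\psi(y)\geq b(x,y)$, with equality on the graph of $T$. Hence they are Kantorovich potentials for these two measures. Such potentials are unique up to additive constants, because $\Omega$ is connected. Theorem \ref{thm:MTW} gives $\varphi\in C^3(\Omega)$. As $\bar x$ was arbitrary, $\varphi\in C^3(\MM)$, and $T(x)=\Exp_x(-\nabla\varphi(x))$ is of class $C^2$.

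The change of variables formula yields $h(T)\,|\det dT|=f$, so $dT$ is invertible everywhere. Differentiating the identity $d\varphi(x)=d_xb(x,T(x))$, we obtain
\[
\nabla^2\varphi-A_x(-\nabla\varphi)=d_xd_yb(x,T(x))\circ dT.
\]
The left hand side is positive semidefinite, since $\varphi-b(\cdot,T(x))$ has a minimum at $x$. The right hand side is nondegenerate. Taking determinants, we see that $\varphi$ is a $C^3$ solution of an elliptic Monge--Amp\`ere equation whose data are smooth functions of $x$ and $d\varphi$. By Schauder theory, $\varphi$ is smooth. Hence $T$ is a smooth diffeomorphism, and $\psi(y)=b(T^{-1}(y),y)-\varphi(T^{-1}(y))$ is smooth as well.
\end{proof}

\section{Outlook}

Theorem \ref{thm:A} holds on all globally hyperbolic spacetimes, whereas we have proved Theorem \ref{thm:B} only in Minkowski and de Sitter spacetime. Its proof uses the absence of a timelike cut locus, as well as the MTW condition for transport directions arbitrarily close to the light cone. We do not know whether a global regularity theorem of this kind holds on any spacetime of nonconstant curvature.

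Two further questions concern the model spacetimes. First, the exponent $n-1$ in \eqref{eq:moment} was needed only in Step 3 of Proposition \ref{prop:proper}, and we do not know whether it is sharp for $n\geq3$. Second, the profiles $u_a$ converge to $u(t)=t$ as $a\to0$. Estimates which are uniform in $a$ would give information on the regularity of solutions to the Lorentzian Monge problem studied in \cite{Suh}.

\end{document}
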